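\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\sI}{\mathsf I}

\begin{document}

\title{On the Hamiltonian structure of the deformed Ruijsenaars-Schneider system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $N$-particle deformed Ruijsenaars-Schneider system is known to have $N$ integrals of motion, but it has been an open question whether it is Hamiltonian. We prove that its rational and trigonometric versions are Liouville integrable, and we give canonical variables explicitly. The elliptic version is integrable by quadratures. However, for $N\geq 3$ it has no translation-invariant Hamiltonian structure with meromorphic coefficients, even if degenerate brackets and finite branching are allowed. For $N=2$ we exhibit such a structure. The obstruction comes from the dependence of the periods of the flows on the integrals of motion.
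\end{abstract}

\tableofcontents

\section{Introduction}

Poles of elliptic solutions to soliton equations move as particles of remarkable many-body systems. The Kadomtsev-Petviashvili (KP) equation leads to the Calogero-Moser system \cite{K80}, and the 2D Toda lattice leads \cite{KZ95} to the Ruijsenaars-Schneider (RS) system \cite{RS86,R87}. Both systems are Hamiltonian and integrable in the sense of Liouville. Less is known about the systems which come from equations of type B, such as the BKP equation \cite{RZ20} and the Toda lattice with constraint of type B \cite{KZb}.

The pole dynamics for the latter was derived by Krichever and Zabrodin \cite{KZm} and is called the deformed RS system:
\begin{equation}\label{eom}
\ddot x_i=\sum_{j\neq i}\dot x_i\dot x_j\,G(x_{ij})
+g\Bigl(\prod_{j\neq i}U^+(x_{ij})-\prod_{j\neq i}U^-(x_{ij})\Bigr),\qquad i=1,\dots,N.
\end{equation}
Here $x_{ij}=x_i-x_j$ and
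\begin{gather*}
U^\pm(x)=\frac{\sigma(x\pm2\eta)\sigma(x\mp\eta)}{\sigma(x\pm\eta)\sigma(x)},\qquad
V(x)=\frac{\sigma^2(x)}{\sigma(x+\eta)\sigma(x-\eta)},\\
G(x)=V'(x)/V(x)=2\zeta(x)-\zeta(x+\eta)-\zeta(x-\eta),\qquad \zeta=\sigma'/\sigma .
\end{gather*}
In the elliptic case $\sigma$ is the Weierstrass function. In the trigonometric (or hyperbolic) case $\sigma(x)=\gamma^{-1}\sinh\gamma x$ with $\gamma\in\CC^*$, and the rational case $\sigma(x)=x$ corresponds to $\gamma=0$. The set of zeros of $\sigma$ is denoted by $\Lambda$. We always assume that $g\neq0$ and $2\eta\notin\Lambda$, since otherwise the deformation disappears. Rescaling the time, we put
$$
g=\sigma(2\eta)/\sigma^2(\eta).
$$
We write $v_i=\dot x_i$ and regard (\ref{eom}) as a meromorphic vector field $D$ on the space $\cP=\CC^N\times(\CC^*)^N$ with coordinates $x_i,v_i$.

Zabrodin \cite{Z} found $N$ integrals of motion of (\ref{eom}). In our normalization they are
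\begin{equation}\label{In}
I_n=\sum_{|A|+2|B|=n}v_AV_AU^{\pm}_{BC},\qquad n=1,\dots,N,
\end{equation}
where the sum is over decompositions $\{1,\dots,N\}=A\sqcup B\sqcup C$ and
$$
v_A=\prod_{i\in A}v_i,\qquad V_A=\prod_{i,j\in A,\ i<j}V(x_{ij}),\qquad
U^\pm_{BC}=\prod_{i\in B,\ j\in C}U^\pm(x_{ij}).
$$
The two signs give the same function, and the $J_n$ of \cite{Z} is $\sigma(n\eta)I_n$. Later work produced B\"acklund transformations and a time discretization \cite{Zd}, and a Manakov triple representation \cite{PZ}. The question whether (\ref{eom}) is Hamiltonian, and hence whether the $I_n$ Poisson commute, is the first open problem listed in \cite{Z}. To our knowledge it has remained open even in the rational case. We show that the answer depends on the number of periods.

Our first result uses the higher flows $D_n$ of the system. We shall see that they act on the coordinates by
\begin{equation}\label{Dn}
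D_nx_i=\sum_{|A|+2|B|=n}v_AV_A\Bigl(\Theta(i\in A\cup B)\,U^-_{BC}+\Theta(i\in B)\,U^+_{BC}\Bigr),
\end{equation}
where $\Theta$ is the indicator of a condition. Put $I_0=1$, $D_0=0$ and define polynomials in $\nu=z+z^{-1}$ by
\begin{equation}\label{chi}
\begin{aligned}
\chi(\nu)&=\sum_{n=0}^{N-1}(-1)^nI_n\,(z^{N-n}+z^{n-N})+(-1)^NI_N,\\
\chi_i(\nu)&=\sum_{n=0}^{N-1}(-1)^n(I_n-D_nx_i)\,\frac{z^{N-n}-z^{n-N}}{z-z^{-1}} .
\end{aligned}
\end{equation}
Let $q(x)=(e^{2\gamma x}-1)/(2\gamma)$, so that $q(x)=x$ in the rational case.

\begin{theorem}\label{th:trig}
In the rational and trigonometric cases, let $\nu_1,\dots,\nu_N$ be the roots of $\chi$ and define $\varphi_1,\dots,\varphi_N$ by
\begin{equation}\label{phi}
q(\varphi_k)=\sum_{i=1}^N\frac{\chi_i(\nu_k)}{\chi'(\nu_k)}\,q(x_i).
\end{equation}
These $2N$ functions are local coordinates at a generic point, and $\dot\varphi_k=\nu_k$, $\dot\nu_k=0$. The symplectic form $\Omega=\sum_kd\varphi_k\wedge d\nu_k$ has coefficients rational in $q(x_i)$ and $v_i$. It is invariant under permutations and common translations of the particles. The system (\ref{eom}) is Hamiltonian with respect to $\Omega$, with $H=\frac12\sum_k\nu_k^2$, and $I_1,\dots,I_N$ are independent integrals in involution.
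\end{theorem}

For $N\geq2$ the Hamiltonian equals $\frac12I_1^2-I_2+N$.

In the elliptic case we have to say which Hamiltonian structures are allowed, because any vector field on $\cP$ is Hamiltonian near a point where it is regular and non-zero. Let $\cK$ be the field of meromorphic functions on $\cP$ which do not change when all $x_i$ are shifted by one and the same period. We call a germ of a holomorphic function \emph{admissible} if it is algebraic over $\cK$. An \emph{admissible Hamiltonian structure} consists of germs of a Poisson bracket, possibly degenerate, and of a function $H$, such that $Df=\{f,H\}$ for all $f$, and such that the brackets of the coordinates $x_i,v_i$ and the first partial derivatives of $H$ are admissible.

Admissible functions include all meromorphic functions of the differences $x_{ij}$ and the velocities, periodic or not, all meromorphic functions which are elliptic in each $x_i$, and all algebraic expressions in these. For example, the structure of the RS system ($g=0$),
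\begin{equation}\label{RSbr}
\{x_i,x_j\}=0,\quad \{x_i,v_j\}=\delta_{ij}v_j,\quad \{v_i,v_j\}=v_iv_jG(x_{ij})\ \ (i\neq j),\quad H=\sum_iv_i,
\end{equation}
is admissible. Our main result is that nothing of this kind survives the deformation if there are more than two particles.

\begin{theorem}\label{th:ell}
For every period lattice $\Lambda$ and every $\eta$ with $2\eta\notin\Lambda$, the elliptic system (\ref{eom}) has an admissible Hamiltonian structure if and only if $N\leq2$. Moreover, for $N\geq3$ every $D$-invariant 2-form with admissible coefficients, closed or not, is degenerate.
\end{theorem}

The elliptic system is nevertheless integrable by quadratures (Proposition \ref{pr:quad}), and it is Liouville integrable on domains which involve only one of the two periods (Proposition \ref{pr:angle}).

The idea of the proof is as follows. Two basic periods give two systems of angle variables, related by a matrix $T$ which depends on the integrals of motion. For any admissible invariant bracket, the flow generated by $X=\sum_ix_i$ has to preserve $T$. For (\ref{RSbr}) this flow is the Lorentz boost, which rescales the velocities. In the deformed system with $N\geq3$, however, $T$ locally determines all the integrals. So $X$ commutes with $H$, which is impossible because $\dot X\neq0$.

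We borrow several ideas. The reduction from pairs of RS particles is due to \cite{KZm}, and the existence of the higher flows to \cite{Z}. Extracting angle variables from the matrix of coordinates in the eigenbasis of the Lax matrix is Ruijsenaars' method \cite{R88}. Integrability without a Poisson bracket, and the fact that invariant tensors are constant along Liouville tori, were studied by Bogoyavlenskij \cite{B96,B98} and Zung \cite{Zung}. The principle that a Lagrangian fibration by complex tori restricts the variation of their periods is due to Donagi and Markman \cite{DM}.

Section 2 recalls the reduction from the RS system. In Section 3 we introduce coordinates adapted to widely separated velocities. Theorem \ref{th:trig} is proved in Section 4. Section 5 deals with angle variables and the matrix $T$ in the elliptic case, and Section 6 completes the proof of Theorem \ref{th:ell}. Open problems are discussed in Section 7. Two appendices contain the identities for special functions and a check of the Lax equation.

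\section{The RS system and the space of pairs}

Consider $2N$ particles with canonical variables $\{y_a,p_b\}=\delta_{ab}$. By \cite{R87}, the functions
\begin{equation}\label{RSI}
\sI_{\pm n}=\sum_{S\subseteq\{1,\dots,2N\},\ |S|=n}\ \prod_{a\in S}e^{\pm p_a}
\prod_{a\in S,\ b\notin S}\frac{\sigma(y_{ab}\pm\eta)}{\sigma(y_{ab})},\qquad 0\leq n\leq 2N,
\end{equation}
Poisson commute. They satisfy $\sI_{2N}=\exp\sum_ap_a$ and $\sI_{2N-n}=\sI_{2N}\sI_{-n}$. Put
$$
c=\sigma(2\eta)/\sigma(\eta)\neq0 .
$$
We embed a dense open part of $\cP$ into this phase space by $y_{2i-1}=x_i$, $y_{2i}=x_i+\eta$ and
\begin{equation}\label{emb}
e^{-p_{2i-1}}=\frac{v_i}{c}\prod_{j\neq i}\frac{\sigma(x_{ij})}{\sigma(x_{ij}-2\eta)},\qquad
e^{p_{2i}}=\frac{v_i}{c}\prod_{j\neq i}\frac{\sigma(x_{ij})}{\sigma(x_{ij}+2\eta)} .
\end{equation}
Note that $\sI_{2N}=1$ on $\cP$. The next statement is taken from \cite{KZm} and \cite[Sections 3, 4]{Z}. To compare with these papers, shift all momenta by $\log\sigma(\eta)$ and rescale the time by $\sigma(\eta)$. The trigonometric and rational cases follow by degeneration.

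\begin{proposition}[\cite{KZm,Z}]\label{pr:known}
The submanifold $\cP$ is Lagrangian. On it $\sI_n=\sI_{-n}=I_n$ for $1\leq n\leq N$. The Hamiltonian vector field of $\sI_1-\sI_{-1}$ is tangent to $\cP$ and restricts to $D$.
\end{proposition}

The Hamiltonian vector field of a function vanishing on a Lagrangian submanifold is tangent to it. Hence $\sI_n-\sI_{-n}$ defines a vector field $D_n$ on $\cP$, and
$$
D_1=D,\qquad [D_k,D_n]=0,\qquad D_nI_k=0 .
$$

\begin{lemma}\label{lm:Dn}
Formula (\ref{Dn}) holds. Moreover, $D_nX=nI_n$, where $X=\sum_ix_i$, and $D_Nx_i=I_N$.
\end{lemma}

\begin{proof}
On $\cP$, a term of $\sI_n$ vanishes if $S$ contains some $2i-1$ but not $2i$. For the other terms let $A$, $B$, $C$ be the sets of pairs with one, two and no members in $S$ respectively. By (\ref{emb}), the term is $v_A$ times a product over ordered pairs $i\neq j$ with $i\notin C$. With $[k]=\sigma(x_{ij}+k\eta)$, the factors are
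$$
\begin{array}{c|ccc}
 & j\in A& j\in B& j\in C\\ \hline
i\in A&[0]/[1]&[0]/[2]&1\\
i\in B&[-2]/[0]&[-2]/[2]&U^-(x_{ij})
\end{array}
$$
Multiplying the factors for $(i,j)$ and $(j,i)$, we find that the term equals $v_AV_AU^-_{BC}$. It contains $e^{p_{2i}}$ exactly when $i\in A\cup B$. For $\sI_{-n}$ the two members of a pair exchange their roles and $\eta$ changes sign. The term is then $v_AV_AU^+_{BC}$, and it contains $e^{-p_{2i}}$ exactly when $i\in B$. Since $D_nx_i=\p_{p_{2i}}(\sI_n-\sI_{-n})$, we get (\ref{Dn}).

Next, $2D_nX=\sum_a\p_{p_a}(\sI_n-\sI_{-n})=2nI_n$. The last claim follows from $\sI_N-\sI_{-N}=\sI_N(1-\sI_{2N}^{-1})$.
\end{proof}

\section{Integration by quadratures}

In this section all three cases are treated together. We study the region where $|v_1|\gg\dots\gg|v_N|\gg1$. Parametrize the values of the integrals by
\begin{equation}\label{eps}
I_n=u_1u_2\cdots u_n,\qquad u_i=(\e_i\e_{i+1}\cdots\e_N)^{-1}.
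\end{equation}
Let $\cE$ be a small polydisc around $\e=0$, and let $\cE^*$ be its part where all $\e_k\neq0$. Let $\cO$ be a relatively compact domain in
$$
\{x\in(\CC/\Lambda)^N:\ x_{ij}\neq0,\pm\eta\ \text{ for }i\neq j\}.
$$
The symbol $O(\e)$ stands for a function which is holomorphic for $x\in\cO$, $\e\in\cE$ and vanishes at $\e=0$. We shrink $\cE$ whenever necessary.

\begin{lemma}\label{lm:chart}
The equations $I_n(x,v)=u_1\cdots u_n$, $n=1,\dots,N$, have a unique solution of the form
\begin{equation}\label{w}
v_i=u_iw_i(x,\e),\qquad w_i=\prod_{j<i}V(x_{ji})^{-1}+O(\e).
\end{equation}
It identifies $\cO\times\cE^*$ with an open subset of $(\CC/\Lambda)^N\times(\CC^*)^N$. On this subset
\begin{equation}\label{Das}
D_nx_i/I_n=\Theta(i\leq n)+O(\e).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $v_i=u_iw_i$ in (\ref{In}) and divide by $u_1\cdots u_n$. The term labelled by $A,B,C$ acquires the factor
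\begin{equation}\label{mon}
\prod_{k=1}^N\e_k^{\,\min(n,k)-|A\cap\{1,\dots,k\}|}.
\end{equation}
The exponents are non-negative, and they all vanish only for $A=\{1,\dots,n\}$, $B=\emptyset$. So the equations are polynomial in $w$ and $\e$, and at $\e=0$ they read $w_1\cdots w_nV_{\{1,\dots,n\}}=1$. This triangular system has the non-degenerate solution shown in (\ref{w}). The implicit function theorem applies uniformly on the closure of $\cO$.

The map $(x,\e)\mapsto(x,v)$ is injective because the $I_n$ determine $\e$. Hence it is an open embedding. The same count of exponents applied to (\ref{Dn}) gives (\ref{Das}).
\end{proof}

The lemma shows that the $I_n$ are independent and that $\det(D_nx_i)\not\equiv0$. This proves the following.

\begin{proposition}\label{pr:quad}
The integrals $I_1,\dots,I_N$ are functionally independent, and the commuting fields $D_1,\dots,D_N$ are linearly independent at a generic point. Hence (\ref{eom}) is integrable by quadratures: on the level sets of the integrals the 1-forms dual to the $D_n$ are closed, and their primitives are linear functions of time.
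\end{proposition}

It will be convenient to use the fields $Z_n=D_n/I_n-D_{n-1}/I_{n-1}$. They commute and annihilate the $\e_k$, and by (\ref{Das}) they extend holomorphically to $\cO\times\cE$. In the coordinates $(x,\e)$, Lemmas \ref{lm:Dn} and \ref{lm:chart} give
\begin{equation}\label{Z}
Z_nx_i=\delta_{ni}+O(\e),\qquad Z_nX=1,\qquad \sum_nZ_n=\sum_i\p_{x_i},\qquad D=u_1Z_1 .
\end{equation}

\section{The rational and trigonometric cases}

Here we prove Theorem \ref{th:trig}. Let $\beta_a=\p\sI_1/\p p_a$. We take the Lax matrix of the RS system in the form
\begin{equation}\label{L}
L_{ab}=\frac{\beta_a\,\sigma(\eta)}{\sigma(y_{ab}+\eta)}
=e^{p_a}\,\frac{\prod_{d\neq b}\sigma(y_{ad}+\eta)}{\prod_{d\neq a}\sigma(y_{ad})},
\end{equation}
which is regular at generic points of $\cP$. Cauchy's formula for its principal minors gives
$$
\Delta(z):=z^{-N}\det(z-L)=\sum_{n=0}^{2N}(-1)^n\sI_nz^{N-n}.
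$$
In particular, $\sI_{\pm1}=\tr L^{\pm1}$. On $\cP$ we have $\Delta(z)=\Delta(z^{-1})=\chi(\nu)$. Put
$$
R(\nu)=(\nu-L-L^{-1})^{-1}.
$$

\begin{lemma}\label{lm:R}
On $\cP$ we have $R_{2i-1,2i-1}=R_{2i,2i}=\chi_i/\chi$ and $\sum_i\chi_i=\chi'$.
\end{lemma}

\begin{proof}
The momentum $p_a$ enters $L$ only through the factor $e^{p_a}$ in row $a$. Therefore $\p_{p_a}\log\Delta(z)=-[L(z-L)^{-1}]_{aa}$. Also
$$
L(z-L)^{-1}-L(z^{-1}-L)^{-1}=(z-z^{-1})R(\nu).
$$
Hence on $\cP$
$$
(z-z^{-1})\chi R_{aa}=\p_{p_a}\bigl(\Delta(z^{-1})-\Delta(z)\bigr)
=\sum_{n=0}^{N-1}(-1)^n(z^{N-n}-z^{n-N})\,\p_{p_a}(\sI_{2N}\sI_{-n}-\sI_n).
$$
For $a=2i-1$ and $a=2i$ the last derivative equals $I_n-D_nx_i$. This proves the first claim. The second follows from $\det(\nu-L-L^{-1})=\chi^2$, which gives $\tr R=2\chi'/\chi$.
\end{proof}

Let $Q=\operatorname{diag}(q(y_a))$ and $E=\operatorname{diag}(q'(y_a))=1+2\gamma Q$.

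\begin{lemma}\label{lm:QR}
For constant $\nu$ we have $\{\tr QR(\nu),\,\sI_1-\sI_{-1}\}=\nu\tr ER(\nu)-\tr E$.
\end{lemma}

\begin{proof}
Write $\p_1=\{\,\cdot\,,\sI_1\}$. The Lax equation reads $\p_1L=[M,L]$, where $M_{ab}=L_{ab}\zeta(y_{ab})$ for $a\neq b$ (see Appendix B). Since $\zeta(y_{ab})(Q_{aa}-Q_{bb})=\frac12(E_{aa}+E_{bb})$, we also have
$$
\p_1Q=[M,Q]+\tfrac12(EL+LE).
$$
Hence $\p_1\tr EL^k=2\gamma\tr EL^{k+1}$ for all $k\in\ZZ$.

Suppose that $\gamma\neq0$. From $\p_{p_a}\tr L^{-1}=-(L^{-1})_{aa}$ we get $\{\tr E,\sI_{-1}\}=-2\gamma\tr EL^{-1}$. Apply $\p_1^k$ to this equality. As the two flows commute, we obtain $\{\tr EL^k,\sI_{-1}\}=-2\gamma\tr EL^{k-1}$. Since $\tr L^k$ is conserved, it follows that
$$
\{\tr QL^k,\,\sI_1-\sI_{-1}\}=\tr E(L+L^{-1})L^k,\qquad k\geq0 .
$$
By continuity this also holds at $\gamma=0$. By the Cayley-Hamilton theorem, $R(\nu)$ is a polynomial in $L$ with conserved coefficients, so we may replace $L^k$ by $R(\nu)$.
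\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trig}]
We first work in the region of Section 3. The ratio $I_nu_k^{k-1-n}/I_{k-1}$ equals $1$ for $n=k-1,k$ and is a non-constant monomial in $\e$ otherwise. The functions of $z$ in (\ref{chi}) are monic polynomials in $\nu$. Using (\ref{Das}), we get
\begin{align*}
\frac{(-1)^{k-1}\chi(u_k\xi)}{I_{k-1}u_k^{N-k+1}}&=\xi^{N-k}(\xi-1)+O(\e),\\
\frac{(-1)^{k-1}\chi_i(u_k\xi)}{I_{k-1}u_k^{N-k}}&=\xi^{N-k-1}\bigl(\xi\,\Theta(i\geq k)-\Theta(i>k)\bigr)+O(\e).
\end{align*}
So $\chi$ has $N$ simple roots $\nu_k=u_k(1+O(\e))$, and
$$
\Pi_{ki}:=\chi_i(\nu_k)/\chi'(\nu_k)=\delta_{ki}+O(\e).
$$
Thus $\p\varphi_k/\p x_i=\delta_{ki}+O(\e)$ at fixed $\e$. The $\nu_k$ are independent functions of $\e$, since the $I_n$ are polynomials in them. Therefore $(\varphi,\nu)$ are local coordinates at a generic point.

Now restrict Lemma \ref{lm:QR} to $\cP$ and take the residue at $\nu=\nu_k$. By Lemma \ref{lm:R} and $D\nu_k=0$,
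$$
D\sum_i\Pi_{ki}\bigl(q(x_i)+q(x_i+\eta)\bigr)=\nu_k\sum_i\Pi_{ki}\bigl(q'(x_i)+q'(x_i+\eta)\bigr).
$$
Here $\sum_i\Pi_{ki}=1$ and $q(x+\eta)=e^{2\gamma\eta}q(x)+q(\eta)$. The common factor $1+e^{2\gamma\eta}$ is non-zero because $\sigma(2\eta)\neq0$. Cancelling it, we get $Dq(\varphi_k)=\nu_kq'(\varphi_k)$, that is, $\dot\varphi_k=\nu_k$.

These are Hamilton's equations for $\Omega$ and $H$. The $I_n$ depend only on the $\nu_k$, so they are in involution. The coefficients of $d\varphi_k\wedge d\nu_k$ are rational in $q(x_i)$, $v_i$ and $\nu_k$. The sum over $k$ is symmetric in the roots, hence rational in $q(x_i)$ and $v_i$. Finally, (\ref{phi}) is symmetric in the particles, and a common shift of the $x_i$ shifts each $\varphi_k$ by the same amount.
\end{proof}

\section{Angle variables in the elliptic case}

From now on $\Lambda$ is a lattice. We keep the letters $\varphi_k,\nu_k$ for angles and frequencies, but construct them in another way.

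\subsection{Two systems of angles}

For a primitive period $2\omega$ put
\begin{equation}\label{mu}
\mu(\omega)=\frac1{2\omega}\int_{y}^{y+2\omega}\frac{dx}{V(x)} .
\end{equation}
This number depends neither on $y$ nor on the path. We fix a basis $2\omega,2\tilde\omega$ of $\Lambda$ for which $\mu=\mu(\omega)$ and $\tilde\mu=\mu(\tilde\omega)$ satisfy
\begin{equation}\label{mucond}
\mu\neq0,\qquad\tilde\mu\neq0,\qquad\mu\neq\tilde\mu .
\end{equation}
Such a basis always exists (Appendix A).

For a generic $x^0\in\CC^N$, the real tori $x^0+2\omega\RR^N$ and $x^0+2\tilde\omega\RR^N$ in $(\CC/\Lambda)^N$ avoid the divisors $x_{ij}=0,\pm\eta$. Let $\mathcal S\subset\CC^N$ be the convex tube $|\operatorname{Im}((x_i-x_i^0)/\omega)|<\delta$, $i=1,\dots,N$, with small $\delta$, and let $\tilde{\mathcal S}$ be the same tube for $\tilde\omega$. We apply Section 3 to a domain $\cO$ containing the images of their closures.

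For fixed $\e$, the 1-forms $\theta_n$ dual to the $Z_n$ are closed. Let $\psi$ be the column of the functions $\psi_n=\int_{x^0}^x\theta_n$. Let $e_j$ be the standard basis vectors. Define a matrix $W(\e)=1+O(\e)$ and a column $\varphi$ on $\mathcal S$ by
$$
\psi(x+2\omega e_j)-\psi(x)=2\omega We_j,\qquad \varphi=W^{-1}\psi .
$$
The difference $\varphi-(x-x^0)$ is $2\omega$-periodic in each $x_j$ and vanishes at $\e=0$. For small $\e$ it is uniformly small together with its derivatives. Hence $x\mapsto\varphi$ is injective on $\mathcal S$, and its image contains the tube $|\operatorname{Im}(\varphi_i/\omega)|<\delta/2$. We may therefore regard
$$
\cM=\{(\varphi,\e)\in(\CC/2\omega\ZZ)^N\times\cE^*:\ |\operatorname{Im}(\varphi_i/\omega)|<\delta/2\}
$$
as a connected open subset of the phase space with the $x_i$ taken modulo $2\omega$.

Let $\mathbf 1=\sum_je_j$. By (\ref{Z}) we have $\sum_n\theta_n=dX$ and $\psi(x+t\mathbf 1)=\psi(x)+t\mathbf 1$. So all column sums and all row sums of $W$ are equal to $1$, and
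\begin{equation}\label{sum}
\sum_k\varphi_k=X-X(x^0),\qquad \varphi(x+t\mathbf 1)=\varphi(x)+t\mathbf 1 .
\end{equation}
We denote by $\langle f\rangle$ the mean of $f$ over the real torus $\varphi\in 2\omega(\RR/\ZZ)^N$.

\begin{proposition}\label{pr:angle}
On $\cM$ we have $D=\sum_k\nu_k(\e)\p_{\varphi_k}$, where
\begin{equation}\label{nu}
\nu_i=\langle v_i\rangle=u_i\bigl(\mu^{i-1}+O(\e)\bigr).
\end{equation}
The $\nu_i$ are coordinates on $\cE^*$, and their range meets $2\omega\RR^N$. In particular, on $\cM$ the system is Liouville integrable, with the form $\sum_kd\varphi_k\wedge d\nu_k$ and the Hamiltonian $\frac12\sum_k\nu_k^2$.
\end{proposition}

\begin{proof}
The column $\nu=D\varphi=u_1W^{-1}e_1$ depends only on $\e$. The function $x_i-\varphi_i$ is periodic in $\varphi$, so $v_i-\nu_i=D(x_i-\varphi_i)$ has zero mean. At $\e=0$, formulas (\ref{w}) and (\ref{mu}) give $\langle w_i\rangle=\mu^{i-1}$. This proves (\ref{nu}).

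Since $\mu\neq0$, the functions $\nu_2/\nu_1,\dots,\nu_N/\nu_{N-1},1/\nu_N$ are equal to $\e_1,\dots,\e_N$ times non-vanishing holomorphic factors. They are thus coordinates near $\e=0$, and the remaining claims follow.
\end{proof}

The same construction for $\tilde\omega$ gives $\tilde W,\tilde\varphi,\tilde\nu$ and $\tilde\cM$. Near $x^0$ both systems of angles are defined, and
\begin{equation}\label{T}
\varphi=T\tilde\varphi,\qquad \nu=T\tilde\nu,\qquad T(\e)=W^{-1}\tilde W .
\end{equation}
The matrix $T$ is holomorphic on $\cE$. It plays the role of the period matrix of a level set.

\subsection{Two particles}

Let $N=2$ and write $x=x_{12}$. By (\ref{A2}), $I_2=(v_1v_2-c^2)V(x)+c_0$ with a constant $c_0$. Introduce the conserved quantities
$$
s=\sqrt{I_1^2-4c^2},\qquad m=(I_2-c_0)/s^2 .
$$
Then $\dot x^2=I_1^2-4v_1v_2$ takes the form
\begin{equation}\label{rel}
\dot x^2=s^2\bigl(1-4m/V(x)\bigr).
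\end{equation}

\begin{proposition}\label{pr:two}
For $N=2$ put $P=mI_1/s$ and $p=V(x)\dot x/(2s)$. The system (\ref{eom}) is Hamiltonian with the symplectic form $dX\wedge dP+dx\wedge dp$ and the Hamiltonian $H=4c^2m/s$. This structure is admissible, and $\{I_1,I_2\}=0$.
\end{proposition}

\begin{proof}
From (\ref{rel}) and the definitions we get
$$
m=\frac{V(x)}4-\frac{p^2}{V(x)},\qquad H^2=4c^2(P^2-m^2).
$$
Since $c\neq0$, the ratio $P/m=I_1/s$ locally determines $I_1$. So $(X,x,P,p)$ are local coordinates at a generic point, and $I_1,I_2$ are functions of the commuting quantities $P$ and $m$. We have $\p H/\p P=I_1=\dot X$ and $\p H/\p X=0=-\dot P$. Next, $\p H/\p m=-s$, whence $\p H/\p p=2sp/V=\dot x$. The remaining equation $\dot p=-\p H/\p x$ now follows from $\dot H=0$. All coefficients are rational in $s$ over $\cK$, hence admissible.
\end{proof}

\begin{lemma}\label{lm:two}
For $N=2$ the functions $T_{21}$ and $\nu_2/\nu_1$ are functionally independent.
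\end{lemma}

\begin{proof}
For small $\e$ the quantity $m$ is small and $\dot x/I_1$ is close to $1$. We take the branch of $s$ with $s/I_1$ close to $1$. By (\ref{sum}), at fixed $\e$ the difference $\varphi_1-\varphi_2$ depends only on $x$. Its derivative is $(\nu_1-\nu_2)/\dot x$. Integrating over the period and using (\ref{rel}), we get $\nu_1-\nu_2=s/h(m)$, where
$$
h(m)=\frac1{2\omega}\int_{x^0_{12}}^{x^0_{12}+2\omega}\frac{dx}{\sqrt{1-4m/V(x)}}=1+2\mu m+O(m^2).
$$
The same holds for $\tilde\omega$. Hence $\varphi_1-\varphi_2=(\tilde h/h)(\tilde\varphi_1-\tilde\varphi_2)$, while $\varphi_1+\varphi_2=\tilde\varphi_1+\tilde\varphi_2$ and $\nu_1+\nu_2=I_1$. It follows that
$$
T_{21}=\frac12\Bigl(1-\frac{\tilde h(m)}{h(m)}\Bigr)=(\mu-\tilde\mu)m+O(m^2),\qquad
\frac{\nu_1-\nu_2}{\nu_1+\nu_2}=\frac{\sqrt{1-4c^2/I_1^2}}{h(m)} .
$$
The first expression is a non-constant function of $m$ alone. The second depends on $I_1$ at fixed $m$, because $c\neq0$.
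\end{proof}

This is the step at which the deformation matters. For the RS system the square root in the last formula is replaced by $1$.

\subsection{Variation of the matrix $T$}

We pass from $N-1$ to $N$ particles by making the first particle infinitely fast, that is, by setting $\e_1=0$. A hat marks objects of the system of $N-1$ particles labelled $2,\dots,N$, with parameters $\hat\e=(\e_2,\dots,\e_N)$ and base point $(x_2^0,\dots,x_N^0)$. Its fields $\hat Z_j$, angles $\hat\varphi_j$ and frequencies $\hat\nu_j$ are also labelled by $j=2,\dots,N$.

\begin{lemma}\label{lm:fast}
For $j,k\geq2$,
\begin{equation}\label{Tas}
T_{jk}=\hat T_{jk}+O(\e_1),\qquad
T_{j1}=(\mu-\tilde\mu)\,\frac{\hat\nu_j}{u_2}\,\e_1+O(\e_1^2).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{mon}), only the terms of (\ref{In}) and (\ref{Dn}) with $1\in A$ survive at $\e_1=0$. Each of them is $v_1$ times the corresponding term for $N-1$ particles, with $n$ replaced by $n-1$ and $v_j$ replaced by $v_jV(x_{1j})$. By the uniqueness in Lemma \ref{lm:chart}, at $\e_1=0$ we have
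$$
w_1=1,\qquad w_j=\frac{\hat w_j}{V(x_{1j})},\qquad
\frac{D_n}{I_n}=\p_{x_1}+\frac{\hat D_{n-1}}{\hat I_{n-1}} .
$$
Consequently $Z_1=\p_{x_1}$ and $Z_j=\hat Z_j$, so that $\varphi_1=x_1-x_1^0$ and $\varphi_j=\hat\varphi_j$. The same holds for $\tilde\varphi$. This proves the first formula and shows that $T_{j1}$ is divisible by $\e_1$.

Now compute the means (\ref{nu}) at $\e_1=0$, integrating over $x_1$ first. This gives $\e_1\nu_1=u_2$ and $\nu_j=\mu\hat\nu_j$, and similarly for $\tilde\omega$. Row $j$ of the relation $\nu=T\tilde\nu$ is
$$
\nu_j=\frac{T_{j1}}{\e_1}\,\e_1\tilde\nu_1+\sum_{k\geq2}T_{jk}\tilde\nu_k .
$$
At $\e_1=0$ the last sum equals $\tilde\mu\hat\nu_j$, by the same relation for $N-1$ particles. So $\mu\hat\nu_j=u_2\,(T_{j1}/\e_1)|_{\e_1=0}+\tilde\mu\hat\nu_j$, which is the second formula.
\end{proof}

\begin{proposition}\label{pr:imm}
For $N\geq3$ the map $\e\mapsto T(\e)$ has rank $N$ at a generic point of $\cE$.
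\end{proposition}

\begin{proof}
By (\ref{Tas}) and (\ref{mucond}), $T_{21}$ has a simple zero along the hyperplane $\e_1=0$. It is therefore enough to find $N-1$ rational functions of the entries of $T$ which are regular at a generic point of this hyperplane and restrict to independent functions on it.

For $N=3$ take $T_{32}$ and $T_{31}/T_{21}$. They restrict to $\hat T_{32}$ and $\hat\nu_3/\hat\nu_2$, which are independent by Lemma \ref{lm:two}. For $N>3$ we use induction. The entries $T_{jk}$ with $j,k\geq2$ restrict to the entries of $\hat T$, and $N-1$ of these are independent.
\end{proof}

\section{Absence of a Hamiltonian structure for $N\geq3$}

We need two lemmas about invariant objects. The first shows that invariance forces periodicity in each coordinate. Let $\cK_0\subset\cK$ be the field of meromorphic functions on $\cP$ which are $\Lambda$-periodic in each $x_i$.

\begin{lemma}\label{lm:per}
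If a germ $\Xi$ of a $D$-invariant tensor field has admissible components in the coordinates $x_i,v_i$, then these components are algebraic over $\cK_0$.
\end{lemma}

\begin{proof}
\emph{Step 1. A $D$-invariant tensor field meromorphic on $\cP$ is symmetric in the particles.} Consider a collision of particles $1$ and $2$, with the others in general position. Put $x=x_{12}$, $r=x^2$, $y=x_1+x_2$, so that
$$
v_{1,2}=\frac{\dot y}2\pm\frac{\dot r}{4x}.
$$
Use (\ref{eom}) to express $\ddot r,\ddot y$ and $\ddot x_k$ ($k\geq3$) through $x,\dot r,y,\dot y,x_k,v_k$. These expressions are even in $x$, because (\ref{eom}) is symmetric. They have at most simple poles at $x=0$. Indeed, the only more singular term in (\ref{eom}) is $v_1v_2G(x)$. It cancels in $\ddot y$, and since $xG(x)=2+O(x^2)$,
$$
\ddot r=2(v_1-v_2)^2+4v_1v_2\,xG(x)+O(1)=2\dot y^2+O(1).
$$
An even function cannot have a simple pole. Thus $D$ is holomorphic at $r=0$ in the variables $r,\dot r,y,\dot y,x_k,v_k$.

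Near a point with $r=0$, $\dot r\neq0$, choose coordinates $(t,\xi)$ in a polydisc such that $D=\p_t$ and the hypersurface $r=0$ is $t=0$. The corresponding part of $\cP$ is the connected double cover of $\{t\neq0\}$, with coordinates $(\sqrt t,\xi)$. Its deck transformation exchanges the two particles. The components of an invariant tensor in the frame $\p_t,\p_\xi$ depend only on $\xi$. Hence the tensor is invariant under the exchange, first locally and then everywhere by analyticity. The same applies to any other pair.

\emph{Step 2. Components in $\cK$.} Let $\lambda\in\Lambda$. The translate of an invariant tensor by $\lambda e_i$ is again invariant, hence symmetric. So the tensor is preserved both by the transposition $(ij)$ and by its conjugate by this translation. It is then preserved by the translation by $\lambda(e_i-e_j)$. If the components lie in $\cK$, it is also preserved by the translation by $\lambda\mathbf 1$, and hence by the translation by $N\lambda e_i$. Each component thus has finitely many $\Lambda^N$-translates. Their symmetric functions lie in $\cK_0$, so the component is algebraic over $\cK_0$.

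\emph{Step 3. The general case.} The components of $\Xi$ generate a finite extension of $\cK$. Its trace map $\operatorname{Tr}$ is $\cK$-linear and commutes with partial derivatives. Applying it componentwise to $\Xi^{\otimes k}$, we get invariant tensors with components in $\cK$. By Step 2, for each component $f$ of $\Xi$ all $\operatorname{Tr}f^k$ are algebraic over $\cK_0$. By Newton's identities, so are the coefficients of the characteristic polynomial of $f$, and hence so is $f$.
\end{proof}

The second lemma is a version, for finitely many-valued meromorphic functions, of the conservation property of Liouville tori \cite{B96,Zung}.

\begin{lemma}\label{lm:rigid}
Let $f$ be a germ which is algebraic over the field $\cK_{\cM}$ of meromorphic functions on $\cM$. If $D^kf=0$ for some $k\geq1$, then $f$ depends only on $\e$. The same is true for $\tilde\cM$.
\end{lemma}

\begin{proof}
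We use the coordinates $(\varphi,\nu)$ of Proposition \ref{pr:angle}.

(a) Let $f\in\cK_{\cM}$ and $Df=0$. The locus $\varphi,\nu\in2\omega\RR^N$ is non-empty and totally real of maximal dimension. So it contains an open box $B_\varphi\times B_\nu$ near which $f$ is holomorphic. Take $\nu\in B_\nu$ with rationally independent components. The real-time orbits of $D$ are then dense in the torus, and the flow carries the germ of $f$ at one point of an orbit to its germ at any other. Hence $f$ is constant on $B_\varphi\times\{\nu\}$. Such $\nu$ are dense in $B_\nu$, so all $\p_{\varphi_j}f$ vanish on the box, and therefore on $\cM$.

(b) Let $f$ be algebraic, with monic minimal polynomial $F$, and let $Df=0$. Applying $D$ to $F(f)=0$ gives an equation of smaller degree. So $D$ annihilates the coefficients of $F$, and by (a) they do not depend on $\varphi$. Then $F'(f)\,\p_{\varphi_j}f=0$, and $f$ does not depend on $\varphi$ either.

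(c) It remains to show that $D^2f=0$ implies $Df=0$, since derivatives of algebraic germs are algebraic and we can then lower $k$ step by step. Suppose that $Df\not\equiv0$. Then $f_1=f/Df$ is algebraic and $Df_1=1$. Apply $D$ to its minimal equation $f_1^d+a_1f_1^{d-1}+\dots=0$. This gives $d+Da_1=0$. The functions $\p_{\varphi_j}a_1$ are then annihilated by $D$, so by (a) $a_1$ is an affine function of $\varphi$. Being periodic, it does not depend on $\varphi$. This contradicts $Da_1=-d$.
\end{proof}

\begin{proposition}\label{pr:boost}
Let $N\geq3$, and let $\{\,,\}$ be the bracket defined by a germ of a $D$-invariant bivector with admissible components. The Jacobi identity is not assumed. Then $\{I_k,I_n\}=0$ and $\{X,I_n\}=0$ for all $k,n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:per} the components are algebraic over $\cK_0$. They can be continued analytically along any path which avoids a proper analytic subset of $\cP$. Both the hypothesis and the conclusion are preserved by the continuation. So we may assume that the germ is given at a point $(x,\e)$ with $x$ close to $x^0$ and $\e\in\cE^*$. This point belongs to both $\cM$ and $\tilde\cM$.

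Elements of $\cK_0$ are meromorphic on $\cM$, and the differentials $d\varphi_i,d\nu_i$ are single-valued there. Hence the brackets of the functions $\varphi_i,\nu_i$ are algebraic over $\cK_{\cM}$. Invariance of the bracket gives
$$
D\{\varphi_i,\varphi_j\}=\{\nu_i,\varphi_j\}+\{\varphi_i,\nu_j\},\qquad
D\{\varphi_i,\nu_j\}=\{\nu_i,\nu_j\},\qquad D\{\nu_i,\nu_j\}=0 .
$$
All these brackets are annihilated by $D^3$, so by Lemma \ref{lm:rigid} they depend only on $\e$. The second equation then gives $\{\nu_i,\nu_j\}=0$, which is the first claim.

By (\ref{sum}), $\{X,\varphi_i\}$ and $\{X,\nu_i\}$ depend only on $\e$. So do the $\{X,T_{ij}\}$. The same argument on $\tilde\cM$ shows that the $\{X,\tilde\varphi_i\}$ depend only on $\e$. Now take the bracket of $X$ with $\varphi=T\tilde\varphi$:
$$
\{X,T\}\,\tilde\varphi=\{X,\varphi\}-T\{X,\tilde\varphi\}.
$$
The right-hand side does not depend on $\tilde\varphi$, while the left-hand side is linear in it. Therefore $\{X,T\}=0$. By Proposition \ref{pr:imm} this implies $\{X,\e_k\}=0$ for all $k$.
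\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ell}]
For $N=1$ the motion is free, and the case $N=2$ is Proposition \ref{pr:two}.

Let $N\geq3$ and suppose that an admissible Hamiltonian structure exists. Both the Poisson bivector and the form $dH$ are $D$-invariant. By Lemma \ref{lm:per} their components are algebraic over $\cK_0$, and as above we continue them to a point of $\cM$. Differentiating $DH=0$ in the coordinates $(\varphi,\nu)$, we obtain
$$
D\,\p_{\varphi_k}H=0,\qquad D\,\p_{\nu_k}H=-\p_{\varphi_k}H .
$$
By Lemma \ref{lm:rigid}, $\p_{\nu_k}H$ depends only on $\e$, and so $\p_{\varphi_k}H=0$. Thus $H$ is a function of the $I_n$. Proposition \ref{pr:boost} now gives
$$
v_1+\dots+v_N=DX=\{X,H\}=0
$$
on an open set, which is absurd.

Finally, suppose that an invariant 2-form with admissible coefficients is non-degenerate at a generic point. Its inverse satisfies the hypothesis of Proposition \ref{pr:boost}. Then $dX,dI_1,\dots,dI_N$ span an isotropic subspace of dimension $N+1$ in a space of dimension $2N$. This contradicts non-degeneracy.
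\end{proof}

\section{Conclusion and open problems}

We have determined in what sense the integrals of \cite{Z} make the deformed RS system integrable. In all three cases the system is solvable by quadratures. In the rational and trigonometric cases it is Liouville integrable with respect to the explicit form $\Omega$. In the elliptic case either basic period gives a Hamiltonian description on a suitable domain. For $N\geq3$, however, no admissible bracket and Hamiltonian are compatible with both periods.

Theorem \ref{th:ell} says nothing about brackets with infinitely many branches. Its proof uses the motion of the centre of mass, so it also leaves open whether the relative motion at a fixed value of $I_1$ is Hamiltonian. It would be interesting to write the brackets defined by $\Omega$ in closed form in the variables $x_i,v_i$, and to quantize them. Lastly, the pole dynamics of the BKP equation \cite{RZ20} is a limit of (\ref{eom}) as $\eta\to0$. We expect an analogue of Theorem \ref{th:ell} for it, but non-existence does not pass to limits, and a separate proof is needed.

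\section*{Appendix A: Identities for the Weierstrass functions}
\addcontentsline{toc}{section}{Appendix A: Identities for the Weierstrass functions}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Let $\wp=-\zeta'$. The classical formula for a difference of two values of $\wp$ gives $1/V(x)=\sigma^2(\eta)(\wp(\eta)-\wp(x))$. This function has no residues. Since $\zeta(x+2\omega)=\zeta(x)+2\zeta(\omega)$, the mean (\ref{mu}) equals
\begin{equation}\label{A1}
\mu(\omega)=\sigma^2(\eta)\Bigl(\wp(\eta)+\frac{\zeta(\omega)}{\omega}\Bigr).
\end{equation}
For any basis $2\omega,2\omega'$ of $\Lambda$, Legendre's relation $\omega'\zeta(\omega)-\omega\zeta(\omega')=\pm\pi i/2$ shows that $\mu(\omega)\neq\mu(\omega')$. Any two of the periods $2\omega$, $2\omega'$, $2\omega+2\omega'$ form a basis. So the three corresponding values of $\mu$ are distinct, and at least two of them are non-zero. This gives (\ref{mucond}).

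We have also used the identity
\begin{equation}\label{A2}
U^+(x)+U^-(x)+c^2V(x)=c_0=\text{const}.
\end{equation}
The left-hand side is an even elliptic function with at most simple poles at $0$ and $\pm\eta$. Being even, it is regular at $0$. At $x=-\eta$ the three terms have residues $\sigma(2\eta)$, $0$ and $-\sigma(2\eta)$. Hence the function has no poles and is constant.

\section*{Appendix B: The Lax equation}
\addcontentsline{toc}{section}{Appendix B: The Lax equation}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

The Lax equation of the rational and trigonometric RS systems is well known. We check it in the gauge (\ref{L}). The flow of $\sI_1$ is $\p_1y_a=\beta_a$, $\p_1\beta_a=\beta_a\sum_{d\neq a}\beta_dG(y_{ad})$. Put
$$
M_{ab}=L_{ab}\zeta(y_{ab})\quad(a\neq b),\qquad
M_{aa}=\sum_{d\neq a}\beta_d\bigl(\zeta(y_{ad})-\zeta(y_{ad}-\eta)\bigr).
$$
In these cases $1/V(x)=1-\sigma^2(\eta)/\sigma^2(x)$. Hence $G=2\zeta\,(1-V)$ and $L_{ad}L_{da}=\beta_a\beta_d(1-V(y_{ad}))$. This gives the diagonal part of $\p_1L=[M,L]$.

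The elementary formulas $\zeta(s)-\zeta(t)=\sigma(t-s)/(\sigma(s)\sigma(t))$ and $\sigma(\eta)\sigma(s+t+\eta)=\sigma(s+\eta)\sigma(t+\eta)-\sigma(s)\sigma(t)$ imply, for distinct $a,b,d$,
$$
M_{ad}L_{db}-L_{ad}M_{db}
=L_{ab}\,\beta_d\bigl(\zeta(y_{ad})-\zeta(y_{ad}+\eta)-\zeta(y_{db})+\zeta(y_{db}+\eta)\bigr).
$$
The terms with $d=a,b$ contribute $L_{ab}\bigl(M_{aa}-M_{bb}+(\beta_b-\beta_a)\zeta(y_{ab})\bigr)$. Adding everything, we find for $a\neq b$
$$
[M,L]_{ab}=L_{ab}\Bigl(\sum_{d\neq a}\beta_dG(y_{ad})-(\beta_a-\beta_b)\zeta(y_{ab}+\eta)\Bigr)=\p_1L_{ab}.
$$

\end{document}
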